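\documentclass[11pt,a4paper,oneside,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On the online chromatic Ramsey number of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the online Ramsey game, Builder draws edges one at a time and Painter immediately gives each of them one of $q$ colours. It is known that Builder can force a monochromatic copy of any $k$-colourable graph while drawing only a $k$-colourable graph. We show that this fails for $s$-uniform hypergraphs whenever $s \ge 3$, and we determine what replaces it: Builder can always keep the chromatic number at most $k+s-2$, and this is best possible once $q \ge (s-1)^2$. In contrast, he never needs to exceed the degeneracy of his target. Both upper bounds come from one strategy, which only ever attaches pieces of the target along sets of $s$ vertices.
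\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be an $s$-uniform hypergraph, or \emph{$s$-graph}, and let $q \ge 2$. The \emph{online Ramsey game} with $q$ colours is played on the vertex set $\mathbb{N}$. In each round Builder draws a new edge of size $s$, and Painter paints it in one of the $q$ colours. The edges drawn so far form the \emph{host}. We say that Builder can \emph{force} $H$ with a host from a given class if he has a strategy that yields a monochromatic copy of $H$ in finitely many rounds and keeps the host in that class throughout. A vertex colouring of an $s$-graph is \emph{proper} if every edge receives at least two colours, and the $s$-graph is \emph{$k$-colourable} if it has a proper colouring with $k$ colours.

The game was introduced by Beck~\cite{Bec93} and by Kurek and Ruci\'nski~\cite{KurRuc05}, who were interested in its length. Grytczuk, Ha{\l}uszczak, and Kierstead~\cite{GryHalKie04} asked instead how closely the host can be made to resemble the target. In the offline setting this question goes back to Burr, Erd\H{o}s, and Lov\'asz~\cite{BurErdLov76}, and there the chromatic number must in general go up. For example, a graph whose every $2$-edge-colouring has a monochromatic triangle is not $5$-colourable. Online, no increase is needed. This was proved for two colours in~\cite{GryHalKie04}, and for any number of colours by Kierstead and Konjevod~\cite{KieKon09}.

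\begin{thm}[\cite{GryHalKie04, KieKon09}]
\label{thm:graphs-chromatic}
For all $q$ and $k$, Builder can force every $k$-colourable graph with a $k$-colourable host.
\end{thm}

The corresponding question for degeneracy took longer to resolve. Forests were treated in~\cite{GryHalKie04}. Conlon, Fox, and Sudakov~\cite{ConFoxSud14} proved that a $d$-degenerate graph can be forced with a host whose degeneracy is bounded in terms of $d$ and $q$, and asked whether $d$ itself is enough. This was confirmed only recently.

\begin{thm}[Chen--Lin--Song~\cite{CheLinSon26}]
\label{thm:graphs-degenerate}
For all $q$ and $d$, Builder can force every $d$-degenerate graph with a $d$-degenerate host.
\end{thm}

Much less is known for hypergraphs. Kierstead and Konjevod~\cite{KieKon09} defined a colouring number for $s$-graphs, which bounds the chromatic number from above, and showed that \emph{complete} $s$-graphs can be forced without increasing it. This leaves open whether Theorems~\ref{thm:graphs-chromatic} and~\ref{thm:graphs-degenerate} hold for arbitrary $s$-graphs. For the chromatic number it is not even clear that there is a bound in terms of $k$, $s$, and $q$. Offline there is no such bound, already for $2$-colourable $3$-graphs; see the remark after the proof of Theorem~\ref{thm:chromatic}.

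Our main result shows that Theorem~\ref{thm:graphs-chromatic} fails in every uniformity above two, and measures the failure exactly.

\begin{thm}[Chromatic number]
\label{thm:chromatic}
Let $s \ge 3$ and $k \ge 2$.
\begin{enumerate}[label=(\alph*)]
\item \label{item:upper} For every $q$, Builder can force every $k$-colourable $s$-graph with a $(k+s-2)$-colourable host.
\item \label{item:lower} For every $q \ge (s-1)^2$, there is a $k$-colourable $s$-graph that Builder cannot force with a $(k+s-3)$-colourable host.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:graphs-chromatic} can thus be read as the case $s = 2$ of the formula $k+s-2$. Theorem~\ref{thm:graphs-degenerate}, on the other hand, carries over with no loss, and in a stronger form. Given an ordering of the vertices of an $s$-graph, the \emph{back-link} of a vertex $v$ is the $(s-1)$-graph, without isolated vertices, whose edges are the sets $e \setminus \{v\}$ for all edges $e$ with last vertex $v$.

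\begin{thm}
\label{thm:links}
Let $s \ge 2$ and let $H$ be an $s$-graph with ordered vertices. For every $q$, Builder can force $H$ with a host that has a vertex ordering in which every back-link is isomorphic to a subgraph of a back-link of $H$.
\end{thm}

An $s$-graph is \emph{$d$-degenerate} if it has an ordering in which every back-link has at most $d$ edges, so Theorem~\ref{thm:links} extends Theorem~\ref{thm:graphs-degenerate} to all uniformities. One may also measure back-links by their matching number. If no back-link of $H$ has $k$ pairwise disjoint edges, then the same holds for the host, which can therefore be $k$-coloured greedily. This covers complete $s$-graphs with $k$ equal to their chromatic number, and explains why they do not exhibit the loss in Theorem~\ref{thm:chromatic}.

Our strategy gives more than Theorem~\ref{thm:graphs-degenerate} for graphs as well.

\begin{cor}
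\label{cor:graphs}
For every $q$, Builder can force any graph $H$ so that the final host has the same degeneracy, girth, and clique number as $H$, and its arboricity and thickness exceed those of $H$ by at most two.
\end{cor}

\begin{remark}
For $s = 3$ our proof of Theorem~\ref{thm:chromatic}\ref{item:lower} needs only $q \ge 3$. We do not determine the optimal bound when Painter has fewer colours. Our hosts also have vertices of very large degree, so we do not address the question of Butterfield et al.~\cite{ButGraKinMilStoWes11} on whether the maximum degree of the host can be bounded in terms of that of $H$.
\end{remark}

All of our upper bounds are deduced from Proposition~\ref{prop:structure}. It says that Builder can win with a host that is grown from the monochromatic copy of $H$ by repeatedly attaching subgraphs of $H$, each along $s$ vertices.

\section{The proofs}

We first describe the plan. Number the edges of $H$, and suppose that Builder has obtained a monochromatic copy of the first $i$ of them. The $s$-set on which the next edge should go is then a \emph{threat} in that colour. If some $s$-set is a threat in every colour, then Builder makes progress by drawing it, whatever Painter answers. He will produce such a set by playing many smaller games in succession, in such a way that:
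\begin{enumerate}
\item at the end of each game he keeps the $s$ vertices of its threat and never uses the other vertices of that game again, and
\item the threats of each colour eventually cover all $s$-subsets of a large set of vertices.
\end{enumerate}
The second property lets him pass from one colour to the next. The first lets us rebuild the host backwards in time, so that each game meets the part already built in only $s$ vertices.

We carry out this plan in the next subsection. The upper bounds then reduce to checking the effect of a single attachment. The lower bound uses a separate strategy for Painter.

\subsection{The structure of the host}

Let $s \ge 2$ and let $H$ be an $s$-graph with at least one edge. Fix any enumeration $e_1, \dots, e_m$ of its edges, and for $0 \le i \le m$ let $H_i$ be the $s$-graph with vertex set $V(H)$ and edges $e_1, \dots, e_i$. An \emph{attachment} to an $s$-graph $F$ is one of the following two operations.
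\begin{itemize}
\item Add a new isolated vertex.
\item Choose $0 \le i < m$ and an $s$-set $X \subseteq V(F)$, and add a copy of $H_i$ in which the vertices of $e_{i+1}$ are mapped onto $X$ and all other vertices are new.
\end{itemize}
The set $X$ may or may not be an edge of $F$. We call $G$ an \emph{extension} of $F$ if it is obtained from $F$ by a finite, possibly empty, sequence of attachments. Since $e_{i+1}$ is not an edge of $H_i$, every edge added by an attachment contains a new vertex. Hence $F$ is an induced subgraph of each of its extensions.

\begin{prop}[Structure of the host]
\label{prop:structure}
For every $q$, Builder can force $H$ so that the final host is an extension of a monochromatic copy of $H$.
\end{prop}

\begin{remark}
In particular, the monochromatic copy is induced. The freedom to choose the enumeration of the edges will be used for Theorem~\ref{thm:links}.
\end{remark}

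To spread the threats we use the \emph{survival game} of Kierstead and Konjevod, which is also an ingredient of the proof of Theorem~\ref{thm:graphs-degenerate} in~\cite{CheLinSon26}. The $(p,s,t)$-survival game is played by Presenter and Chooser on a finite set of vertices. In each round Presenter presents a set $P$ of $p$ vertices that have not been discarded. Chooser chooses an $s$-set $X \subseteq P$, and the vertices of $P \setminus X$ are discarded. Presenter wins once there are $t$ vertices, none of them discarded, all of whose $s$-subsets have been chosen.

\begin{thm}[Kierstead--Konjevod~\cite{KieKon09}]
\label{thm:survival}
For all positive integers $p$, $s$, and $t$ with $s \le p$, there is an $n$ such that Presenter has a winning strategy in the $(p,s,t)$-survival game on $n$ vertices.
\end{thm}

Builder does not know in advance which of the smaller games will supply the monochromatic copy. The next lemma shows that the host can be rebuilt from any game whose threat survives to the end.

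\begin{lemma}
\label{lem:rebuild}
Let $V$ be a finite set. For $1 \le j \le \ell$, let $X_j \subseteq P_j \subseteq V$, let $G_j$ be an $s$-graph with vertex set $P_j$, and write $D_j = P_j \setminus X_j$. Let $Y = V \setminus (D_1 \cup \dots \cup D_\ell)$ and let $1 \le h \le \ell$. Suppose that
\begin{enumerate}[label=(\roman*)]
\item \label{item:discard} $D_i \cap P_j = \emptyset$ whenever $i < j$,
\item \label{item:rooted} for every $j \neq h$, the $s$-graph $G_j$ is an extension of the edgeless $s$-graph on $X_j$, and
\item \label{item:survive} $X_h \subseteq Y$.
\end{enumerate}
Then $G_1 \cup \dots \cup G_\ell$, viewed as an $s$-graph on $V$, is an extension of $G_h$.
\end{lemma}

We derive the proposition first and return to the lemma afterwards.

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
We prove the following claim for every $a = (a_1, \dots, a_q) \in \{0, \dots, m\}^q$.
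\begin{quote}
There is an integer $N(a) \ge |V(H)|$ with the following property. Given any set $V$ of $N(a)$ vertices that spans no edge, Builder can draw edges inside $V$ so that, for some colour $c$, the $s$-graph drawn on $V$ is an extension of a copy of $H_{a_c}$ whose edges all have colour $c$.
\end{quote}
The proposition is the case $a = (m, \dots, m)$. We use induction on $a_1 + \dots + a_q$. If some $a_c$ is zero, then we take $N(a) = |V(H)|$ and Builder draws nothing.

Suppose then that all coordinates of $a$ are positive, and let $a^c$ be obtained from $a$ by subtracting one from coordinate $c$. Set $n_q = s$. For $c = q, \dots, 1$ in turn, use Theorem~\ref{thm:survival} to choose $n_{c-1}$ such that Presenter wins the $(N(a^c), s, n_c)$-survival game on $n_{c-1}$ vertices. We show that $N(a) = n_0$ works.

Builder plays in $q$ phases and constructs sets $V = V_0 \supseteq V_1 \supseteq \dots \supseteq V_q$ with $|V_c| = n_c$. He discards vertices along the way, and maintains that every edge he has drawn inside $V$ during these phases contains a discarded vertex. In phase $c$ he follows a winning strategy of Presenter on $V_{c-1}$. Suppose that this strategy presents a set $P_j$, where the rounds are numbered consecutively across all phases. No vertex of $P_j$ has been discarded, so $P_j$ spans no edge and Builder can play the strategy for $a^c$ on it. Let $G_j$ be the $s$-graph on $P_j$ that results. There are two possible outcomes.

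In the first outcome, $G_j$ is an extension of a copy of $H_{a_c - 1}$ in colour $c$. Let $X_j$ be the image of $e_{a_c}$ in this copy. The copy is obtained from the edgeless $s$-graph on $X_j$ by one attachment, so $G_j$ is an extension of that edgeless $s$-graph. In particular, every edge of $G_j$ meets $P_j \setminus X_j$. Builder treats $X_j$ as Chooser's move, discards $P_j \setminus X_j$, and continues.

In the second outcome, $G_j$ is an extension of a copy of $H_{a_b}$ in some colour $b \neq c$. Builder then stops. We set $X_j = \emptyset$ and apply Lemma~\ref{lem:rebuild} with $h = \ell = j$. It shows that the $s$-graph drawn on $V$ is an extension of $G_j$, and hence of this copy of $H_{a_b}$, as claimed.

We may therefore assume that the first outcome always occurs. Then phase $c$ ends with a set $V_c \subseteq V_{c-1}$ of $n_c$ undiscarded vertices, each of whose $s$-subsets is equal to $X_j$ for some round $j$ of that phase. After the last phase, the $s$-set $V_q$ contains no discarded vertex, so it is not yet an edge. Builder draws it, and Painter gives it some colour $c$. As $V_q \subseteq V_c$, we have $V_q = X_h$ for some round $h$ of phase $c$. Let $F$ be the copy of $H_{a_c - 1}$ obtained in that round. Then $F + X_h$ is a copy of $H_{a_c}$ in colour $c$.

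No vertex of $X_h$ was ever discarded, so Lemma~\ref{lem:rebuild} applies. It shows that, before the last move, the $s$-graph drawn on $V$ was an extension of $G_h$ and hence of $F$. Performing the same attachments on $F + X_h$ produces the final $s$-graph on $V$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rebuild}]
By~\ref{item:discard}, the sets $Y, D_1, \dots, D_\ell$ partition $V$, and
\[X_j \subseteq Y \cup D_{j+1} \cup \dots \cup D_\ell \quad \text{for every } j.\]
By~\ref{item:survive}, we have $D_h \subseteq P_h \subseteq Y \cup D_h$. Start from $G_h$ and add the vertices of $Y \setminus P_h$ as isolated vertices, so that the vertex set becomes $Y \cup D_h$. Now go through the indices $j \neq h$ in decreasing order. When we reach $j$, the vertex set is
\[Y \cup D_h \cup D_{j+1} \cup \dots \cup D_\ell.\]
This set contains $X_j$ and is disjoint from $D_j$. We may therefore perform the attachments that build $G_j$ from $X_j$, which exist by~\ref{item:rooted}. They add exactly the vertices of $D_j$ and the edges of $G_j$. After the last index we have obtained $G_1 \cup \dots \cup G_\ell$ on the vertex set $V$.
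\end{proof}

\subsection{Proofs of Theorems~\ref{thm:chromatic} and~\ref{thm:links}}

We will colour the host of Proposition~\ref{prop:structure} one attachment at a time. We have no control over the colours on the $s$-set along which a piece is attached, so we must be able to extend any colouring of it. The next lemma shows that $k+s-2$ colours allow this.

\begin{lemma}
\label{lem:precolour}
Let $s \ge 3$, let $H$ be a $k$-colourable $s$-graph, and let $e$ be an edge of $H$. Every colouring of the vertices of $e$ from a palette of $k+s-2$ colours extends to a proper colouring of $H - e$ from the same palette.
\end{lemma}

\begin{proof}
Let $W_1, \dots, W_k$ be the classes of a proper colouring of $H$. Call a colour \emph{private} to $W_i$ if it appears on $e \cap W_i$ but not on $e \setminus W_i$. Let $p$ be the number of classes that have a private colour, and let $u$ be the number of colours that appear on $e$. We claim that
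\[u \le p + s - 2.\]
If $p \ge 2$, this follows from $u \le s$. If $p = 1$, then $e$ meets a class with no private colour, because it meets at least two classes. Some colour is then repeated on $e$, and $u \le s - 1$. If $p = 0$, then every colour on $e$ is repeated, and $u \le \lfloor s/2 \rfloor \le s - 2$.

It follows that at least $k - p$ colours of the palette do not appear on $e$. We can therefore choose distinct colours $c_1, \dots, c_k$ such that each $c_i$ is either private to $W_i$ or absent from $e$. Give colour $c_i$ to every vertex of $W_i \setminus e$. All vertices of colour $c_i$ now lie in $W_i$. Any edge $f \neq e$ has a vertex outside $e$, say in $W_i$, and this vertex has colour $c_i$. Since $f \not\subseteq W_i$, the edge $f$ also has a vertex of another colour.
\end{proof}

The case to keep in mind is that of an edge with $s-1$ vertices in one class, all coloured differently, while each of the other $k-1$ classes needs a colour of its own. For the lower bound we show that Builder cannot avoid this case. Painter will record, for each edge, how many of its first vertices and how many of its last vertices can still be coloured differently.

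\begin{proof}[Proof of Theorem~\ref{thm:chromatic}]
For~\ref{item:upper}, let $H$ be $k$-colourable and let Builder follow Proposition~\ref{prop:structure}. Since $H_i \subseteq H - e_{i+1}$, Lemma~\ref{lem:precolour} shows that a proper $(k+s-2)$-colouring extends over any attachment. The final host is an extension of a copy of $H$, so it is $(k+s-2)$-colourable, and so are all the earlier hosts.

For~\ref{item:lower}, set $r = k+s-3$ and $t = rs$. Let $H$ consist of $k$ disjoint parts of size $kt$, with all the $s$-sets that are not contained in a single part as edges. Clearly $H$ is $k$-colourable. Suppose that Builder keeps the host $r$-colourable. For each edge $e$ that he draws, let $G_e$ denote the host immediately after $e$ is drawn. Recall that the vertices are natural numbers, and are therefore ordered.

Let $\lambda(e)$ be the largest $j \le s-1$ such that some proper $r$-colouring of $G_e$ gives distinct colours to the $j$ smallest vertices of $e$. Define $\rho(e)$ in the same way using the $j$ largest vertices of $e$. Both numbers lie in $\{1, \dots, s-1\}$. Painter paints $e$ with the pair $(\lambda(e), \rho(e))$, and so uses at most $(s-1)^2$ colours.

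Suppose for a contradiction that a monochromatic copy of $H$ appears. We first choose subsets $U_1, \dots, U_k$ of its $k$ parts, each of size $t$, such that among any two of them one lies entirely below the other. To do so, scan the vertices of the copy in increasing order until $t$ vertices from one part have been seen, and keep these $t$ vertices. Then drop that part and all the scanned vertices, and repeat. A part loses fewer than $t$ vertices in each of the at most $k-1$ scans before its own, so the process does not get stuck.

Call an edge \emph{lopsided} if it has $s-1$ vertices in one of the sets $U_i$ and one vertex in another. All such $s$-sets are edges of the copy. Let $e^*$ be the lopsided edge that was drawn last. We make the following observation.
\begin{enumerate}[label=$(\ast)$]
\item \label{item:bulk} Let $e$ be $e^*$ or an edge drawn after it, and let $\psi$ be a proper $r$-colouring of $G_e$. Then for each $i$ there is a colour that $\psi$ uses on at least $s$ vertices of $U_i$ and on no vertex of any other $U_{i'}$.
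\end{enumerate}
Indeed, some colour appears at least $s$ times on $U_i$ because $t = rs$. If it also appeared on another $U_{i'}$, then some lopsided edge would receive only this colour. This is impossible, since all lopsided edges belong to $G_e$.

Among the sets $U_1, \dots, U_k$, let $A$ be the one that contains $s-1$ vertices of $e^*$, and let $B$ be the one that contains its remaining vertex. We assume that $A$ lies below $B$. The other case is identical, with the order reversed and $\rho$ in place of $\lambda$. The copy is monochromatic, so $\lambda$ takes the same value $j$ on all of its edges.

Suppose first that $j = s-1$. The $s-1$ smallest vertices of $e^*$ lie in $A$, so some proper $r$-colouring of $G_{e^*}$ uses at least $s-1$ colours on $A$. By~\ref{item:bulk}, the other $k-1$ sets $U_i$ supply $k-1$ further colours. Hence $r \ge k+s-2$, a contradiction.

Suppose next that $j \le s-2$. Consider $e^*$ together with all edges that have $j$ vertices in $A$ and $s-j$ vertices in $B$, and let $e$ be the last of these to be drawn. The set $S$ of the $j$ smallest vertices of $e$ lies in $A$. Since $\lambda(e) = j$, some proper $r$-colouring $\psi$ of $G_e$ gives distinct colours to the vertices of $S$. By~\ref{item:bulk}, there is a set $T$ of $s-j$ vertices of $B$ that share a colour which $\psi$ does not use on $A$. The edge $f = S \cup T$ was drawn no later than $e$, so $\psi$ is also a proper colouring of $G_f$. The $j+1$ smallest vertices of $f$ are those of $S$ and one vertex of $T$, and $\psi$ colours them differently. Hence $\lambda(f) \ge j+1$, although $f$ is an edge of the copy. This contradiction completes the proof.
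\end{proof}

\begin{remark}
When $s = 3$, Painter never uses the pair $(1,1)$. It would mean that every proper colouring of $G_e$ gives the same colour to all three vertices of $e$. Three colours therefore suffice in this case.

Three colours also defeat any offline bound. Let $G$ be a $3$-graph that is properly coloured with the numbers $1, \dots, r$. Paint an edge red if its smallest number is repeated, blue if its largest number is repeated, and green otherwise. Consider a copy in $G$ of the $3$-graph with two parts of size $r+1$ whose edges are all the triples that meet both parts. One part has two vertices $x, x'$ with the same number, and the other has two vertices $y, y'$ with the same number. These two numbers differ, as $xx'y$ is an edge. So one of $xx'y$ and $xyy'$ is red and the other is blue, and the copy is not monochromatic.
\end{remark}

For Theorem~\ref{thm:links} we enumerate the edges of $H$ starting from the end of its vertex ordering. Each piece is then attached along its earliest edge, which barely disturbs the ordering.

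\begin{proof}[Proof of Theorem~\ref{thm:links}]
Write $\max e$ for the last vertex of an edge $e$ in the ordering of $H$. Enumerate the edges so that $\max e_1 \ge \dots \ge \max e_m$, and let Builder follow Proposition~\ref{prop:structure}. The required property passes to subgraphs, so it suffices to order the final host. We order the monochromatic copy as in $H$. At each attachment we place the new vertices after all the old ones, in the order that they inherit from $H$. Every added edge contains a new vertex, so the back-links of the old vertices do not change.

Consider an attached copy of $H_i$, which we identify with $H_i$, and let $y = \max e_{i+1}$. In what follows, all comparisons refer to the ordering of $H$. Let $z \notin e_{i+1}$ be a new vertex, and let $E_z$ be the set of edges of $H_i$ whose last vertex in the ordering of the host is $z$. Thus $f \in E_z$ precisely when $z$ is the largest vertex of $f \setminus e_{i+1}$.

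If $z > y$, then $\max f = z$ for every $f \in E_z$. The back-link of $z$ in the host is then a subgraph of its back-link in $H$.

If $z < y$, then every $f \in E_z$ has $\max f \le y$. Our enumeration gives $\max f \ge y$, and so $\max f = y$. In particular, $f$ contains both $y$ and $z$. Exchanging $y$ and $z$ therefore maps $f \setminus \{z\}$ to $f \setminus \{y\}$, which is an edge of the back-link of $y$ in $H$. The back-link of $z$ in the host is thus isomorphic to a subgraph of the back-link of $y$ in $H$.
\end{proof}

The statement about graphs follows by inspecting the same host.

\begin{proof}[Proof of Corollary~\ref{cor:graphs}]
Order $H$ so as to witness its degeneracy, and let $G$ be the final host in the previous proof. Then $G$ contains $H$ and has the same degeneracy. Consider the attachment of a copy of $H_i$ along the pair $e_{i+1} = uv$. A clique that contains a new vertex lies in $H_i + uv \subseteq H$. A cycle that contains a new vertex either lies in $H_i$, or consists of a $u$--$v$ path in $H_i$ and a $u$--$v$ path of old edges. In the latter case, the first path forms with $uv$ a cycle of $H$ that is no longer than the original one. Hence $G$ has the same clique number and girth as $H$.

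Finally, split the edges added by each attachment into those that meet $\{u,v\}$ and the rest. The edges of the first kind give each new vertex at most two earlier neighbours, so together they form a union of two forests. All remaining edges of $G$ form a vertex-disjoint union of subgraphs of $H$, whose arboricity and thickness are at most those of $H$. Since forests are planar, both bounds follow.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bec93}
J.~Beck, \emph{Achievement games and the probabilistic method}, Combinatorics, Paul Erd\H{o}s is Eighty, Vol.~1, J\'anos Bolyai Mathematical Society, Budapest, 1993, pp.~51--78.

\bibitem{BurErdLov76}
S.~A. Burr, P.~Erd\H{o}s, and L.~Lov\'asz, \emph{On graphs of Ramsey type}, Ars Combinatoria \textbf{1} (1976), 167--190.

\bibitem{ButGraKinMilStoWes11}
J.~Butterfield, T.~Grauman, W.~B. Kinnersley, K.~G. Milans, C.~Stocker, and D.~B. West, \emph{On-line Ramsey theory for bounded degree graphs}, Electronic Journal of Combinatorics \textbf{18} (2011), P136.

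\bibitem{CheLinSon26}
W.~Chen, Q.~Lin, and S.~Song, \emph{Tight degeneracy bounds in online Ramsey games}, arXiv preprint arXiv:2610.01516 (2026).

\bibitem{ConFoxSud14}
D.~Conlon, J.~Fox, and B.~Sudakov, \emph{Short proofs of some extremal results}, Combinatorics, Probability and Computing \textbf{23} (2014), 8--28.

\bibitem{GryHalKie04}
J.~A. Grytczuk, M.~Ha{\l}uszczak, and H.~A. Kierstead, \emph{On-line Ramsey theory}, Electronic Journal of Combinatorics \textbf{11} (2004), R57.

\bibitem{KieKon09}
H.~A. Kierstead and G.~Konjevod, \emph{Coloring number and on-line Ramsey theory for graphs and hypergraphs}, Combinatorica \textbf{29} (2009), 49--64.

\bibitem{KurRuc05}
A.~Kurek and A.~Ruci\'nski, \emph{Two variants of the size Ramsey number}, Discussiones Mathematicae Graph Theory \textbf{25} (2005), 141--149.

\end{thebibliography}

\end{document}
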